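\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Sw}{{\mathcal S}(\R)}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A Short Proof of a Poisson-type Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the theorem of Olevskii and Ulanovskii on Poisson-type formulas, with both of its coefficient bounds, by putting three test functions into one residue identity on a rectangle.
\end{abstract}

\section{Introduction}

A tempered distribution on the line is a {\it crystalline measure}, in the terminology of Yves Meyer \cite{m16}, when it and its Fourier transform are both atomic measures with locally finite supports. The model case is the Dirac comb $\sum_{k\in\Z}\delta_k$, which is its own Fourier transform.

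Non-periodic positive examples with uniformly discrete support were found by Pavel Kurasov and Peter Sarnak \cite{ks}, and then, in a geometric way, by Meyer \cite{m20}. Alexander Olevskii and Alexander Ulanovskii \cite{ou} derived such examples from a general theorem, which attaches a summation formula to a quotient $\psi/\varphi$ of exponential polynomials. For converse results see \cite{ou2} and \cite{acv}. Formulas with nodes in a strip have since been studied by Sergii Favorov \cite{f} and Guilherme Vedana \cite{v}.

This note gives a simpler proof of the theorem of \cite{ou}. We keep the frame of \cite{ks} and \cite{ou}: the quotient is expanded on two horizontal lines and integrated around the strip between them. The difficulty lies in the estimates inside the strip. In \cite{ou} they come from three separate sources: a theorem from \cite{l}, which bounds $|\varphi|$ from below away from the zeros; a limiting procedure with the argument principle, which bounds $|\varphi'|$ from below at the zeros; and Bessel's inequality, which bounds the coefficients on the Fourier side. None of these is used below, and the formula for analytic test functions needs no approximation.

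Our only estimate is a lower bound for $|\varphi|$ on a sequence of vertical segments. Such segments already occur in \cite{f} and in the work of Evgenia Soprunova \cite{s} on mean values over the zeros of exponential sums. Both papers get them by combining the lower bound away from the zeros with a uniform count of the zeros. We borrow from \cite{s} the torus of polynomials in step 2 below and the averaging in step 5. The simplification comes from two observations: the segments exist just because a positive continuous function on this torus has a positive minimum, and once they exist, the residue theorem yields both coefficient bounds as well as the formula.

\section{Poisson-type Formulas}

We write $\hat f(s)=\int_\R f(x)e^{-2\pi isx}\,dx$, and $\Sw$ for the Schwartz space. The following classes are those of \cite{ou}. The class $Exp$ consists of the finite sums $\sum_j d_je^{2\pi i\alpha_jz}$ with $d_j\in\Cc$ and $\alpha_j\in\R$, and $\La_\varphi$ stands for the set of complex zeros of $\varphi$. A function $\varphi\in Exp$ belongs to $Exp_s$ if its zeros are simple and uniformly discrete, that is, for some $0<\delta\leq1$,
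\begin{equation}\label{ud}
|\lambda-\lambda'|\geq\delta,\qquad \lambda,\lambda'\in\La_\varphi,\ \lambda\neq\lambda'.
\end{equation}
It belongs to $Exp_r$ if, moreover, $\La_\varphi\subset\R$.

\begin{theorem}[Olevskii and Ulanovskii]
Let $\psi\in Exp$, $\varphi\in Exp_s$ and $\La:=\La_\varphi\not\subset\La_\psi$. Put $c_\lambda:=\psi(\lambda)/\varphi'(\lambda)$ for $\lambda\in\La$.

(i) The numbers $c_\lambda$ are bounded. There are a number $R>0$, a set $S\subset\R$ with
\begin{equation}\label{sr}
\#\big(S\cap(-r,r)\big)\leq Cr^m,\qquad r>1,
\end{equation}
for some $C$ and $m$, and coefficients $a_s$, such that
\begin{equation}\label{p}
\sum_{\lambda\in\La}c_\lambda f(\lambda)=\sum_{s\in S}a_s\hat f(s)
\end{equation}
whenever $f$ is holomorphic near the strip $|\im z|\leq R$ and
\begin{equation}\label{dec}
\sup_{|\im z|\leq R}(1+|z|^2)|f(z)|<\infty.
\end{equation}
Both series converge absolutely. In particular, (\ref{p}) holds for every entire $f$ such that $f(\cdot+iy)\in\Sw$ locally uniformly in $y$.

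(ii) For $\varphi\in Exp_r$ the numbers $a_s$ are bounded too, and (\ref{p}) extends to all $f\in\Sw$.
\end{theorem}

The hypothesis $\La_\varphi\not\subset\La_\psi$ serves only to make some $c_\lambda$ non-zero. The whole proof is contained in sec.~4.

The words ``locally uniformly'' mean that $\{f(\cdot+iy):|y|\leq r\}$ is a bounded subset of $\Sw$ for each $r$. The statement in \cite{ou} has ``for every fixed $y$'' in their place, and uniformity enters the proof there tacitly, through the exponential decay of $\hat f$. Making it explicit excludes no function for which that statement is true:

\begin{proposition}
Let $f$ be entire, with $f(\cdot+iy)\in\Sw$ for each $y$. If $f$ satisfies (\ref{p}) for all pairs $\psi,\varphi$ as in Theorem 1, then $f(\cdot+iy)\in\Sw$ locally uniformly in $y$.
\end{proposition}

Nor can uniformity be dropped. The function $g$ below is due to Donald Newman \cite{n}.

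\begin{example}
Let
$$
g(w):=\int_0^\infty e^{wt}t^{-t}\,dt,\qquad f(z):=e^{-z^2}g(z^2+3i).
$$
Then $f$ is entire and $f(\cdot+iy)\in\Sw$ for each $y$, but $f$ is unbounded in the strip $|\im z|\leq1$. So for this $f$ formula (\ref{p}) fails for some pair $\psi,\varphi$.
\end{example}

These two facts concern only the wording of the theorem and play no part in its proof. They are verified in sec.~5.

\section{Crystalline Measures}

Replacing $f$ by $\hat f$ in part (ii), one recovers the crystalline measures of \cite{ou}:

\begin{corollary}
If $\varphi\in Exp_r$ in Theorem 1, then $\mu:=\sum_{\lambda\in\La}c_\lambda\delta_\lambda$ is crystalline, and $\hat\mu=\sum_{s\in S}a_s\delta_{-s}$.
\end{corollary}

Unit masses correspond to $\psi=\varphi'$. It is shown in \cite{ou} that $\sin\pi z+\frac12\sin z$ is a member of $Exp_r$ whose zero set contains no infinite arithmetic progression.

\section{Proof of Theorem 1}

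Let
$$
\varphi(z)=\sum_{j=1}^m d_je^{2\pi i\alpha_jz},\qquad \alpha_1<\dots<\alpha_m,\quad d_j\neq0,\qquad F:=\frac{\psi}{2\pi i\,\varphi}.
$$

\medskip\noindent
1. {\it Two horizontal lines.} Take $R$ so large that the modulus of the first term of $\varphi$ exceeds the sum of the moduli of the others for $\im z\geq R$, and the same is true of the last term for $\im z\leq-R$. Then $\La$ lies in $|\im z|<R$. On each of the lines $\im z=\pm R$, factor out the dominant term, expand $1/\varphi$ in a geometric series and multiply out. This gives
\begin{equation}\label{ser}
F(z)=\sum_{s\in S}a_s^{\pm}e^{-2\pi isz}\quad(\im z=\pm R),\qquad \sum_{s\in S}|a_s^\pm|e^{\pm2\pi sR}<\infty.
\end{equation}
Here $S$ is the set of the numbers
$$
s=\alpha_k-\beta+\sum_{j\neq k}n_j(\alpha_k-\alpha_j),
$$
where $k\in\{1,m\}$, $\beta$ is a frequency of $\psi$, and the $n_j$ are non-negative integers. For either $k$ the differences $\alpha_k-\alpha_j$ have one sign. So for $r>1$ the inequality $|s|<r$ forces all $n_j=O(r)$, and (\ref{sr}) follows. We set
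$$
a_s:=a_s^--a_s^+.
$$

\medskip\noindent
2. {\it Vertical segments.}

\begin{claim}
There are $c>0$ and points $x_n\in[2n,2n+1]$, $n\in\Z$, such that $|\varphi(x_n+iy)|\geq c$ for $|y|\leq R$.
\end{claim}

For $\theta$ in the torus $(\R/\Z)^m$ put
$$
\varphi_\theta(z):=\sum_{j=1}^m d_je^{2\pi i(\alpha_jz+\theta_j)},\qquad
M(\theta):=\max_{0\leq x\leq1}\ \min_{|y|\leq R}|\varphi_\theta(x+iy)|.
$$
Since $\varphi_\theta\not\equiv0$, it has finitely many zeros in the rectangle $P:=[0,1]\times[-R,R]$. Some vertical section of $P$ misses them all, so $M(\theta)>0$. Also $M$ is continuous, because $|M(\theta)-M(\theta')|\leq\max_P|\varphi_\theta-\varphi_{\theta'}|$. Hence $c:=\min M>0$. Each translate $\varphi(z+2n)$ is one of the $\varphi_\theta$, and the claim is proved.

\medskip
By (\ref{ser}) and Claim 1, there is one constant $K$ such that $|F|\leq K$ on the boundaries of all the rectangles $Q=[x_k,x_n]\times[-R,R]$, $k<n$. For $f$ holomorphic near $Q$, the residue theorem reads
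\begin{equation}\label{res}
\sum_{\lambda\in\La\cap Q}c_\lambda f(\lambda)=\oint_{\partial Q}f(z)F(z)\,dz.
\end{equation}
It remains to make three choices of $f$.

\medskip\noindent
3. {\it A polynomial bounds $c_\lambda$.} Each $\lambda\in\La$ lies inside one of the cells $Q=[x_n,x_{n+1}]\times[-R,R]$. A cell has diameter at most $D:=3+2R$, so by (\ref{ud}) it contains at most $N$ points of $\La$, with $N$ independent of $n$. Take
$$
f(z)=\prod_{\lambda'\in\La\cap Q,\ \lambda'\neq\lambda}\frac{z-\lambda'}{\lambda-\lambda'}.
$$
The left side of (\ref{res}) is then $c_\lambda$, and $|f|\leq(D/\delta)^N$ on $Q$. Thus
$$
|c_\lambda|\leq B:=4DK(D/\delta)^N.
$$

\medskip\noindent
4. {\it A decaying function gives the formula.} Take $f$ as in (\ref{dec}) and $Q=[x_{-n},x_n]\times[-R,R]$, and let $n\to\infty$. By step 3 the series $\sum c_\lambda f(\lambda)$ converges absolutely. The integrals over the vertical sides are $O(n^{-2})$, so
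$$
\sum_{\lambda\in\La}c_\lambda f(\lambda)=\int_{\R-iR}fF\,dz-\int_{\R+iR}fF\,dz.
$$
As $f$ is integrable on both lines, we may insert (\ref{ser}) and integrate term by term, and the resulting series converge absolutely. By Cauchy's theorem and (\ref{dec}),
$$
\int_{\R\pm iR}f(z)e^{-2\pi isz}\,dz=\hat f(s).
$$
This yields (\ref{p}), and part (i) is proved.

\medskip\noindent
5. {\it An exponential bounds $a_s$.} Fix $s\in S$. Use the same rectangles with $f(z)=e^{2\pi isz}$, and divide (\ref{res}) by $L_n:=x_n-x_{-n}$. The vertical sides contribute $O(1/L_n)$. On the lines $\im z=\pm R$ the product $fF$ is a uniformly convergent series of exponentials with constant term $a_s^\pm$. The mean of every other term over a horizontal side tends to zero. Therefore
$$
a_s=\lim_{n\to\infty}\frac1{L_n}\sum_{\lambda\in\La\cap Q}c_\lambda e^{2\pi is\lambda}.
$$
Now let $\La\subset\R$. The last sum has at most $1+L_n/\delta$ terms, each of modulus at most $B$, whence $|a_s|\leq B/\delta$.

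In view of (\ref{ud}) and (\ref{sr}), both sides of (\ref{p}) are now continuous functionals on $\Sw$. They agree when $\hat f\in C_c^\infty(\R)$, since then $f$ is entire and two integrations by parts give (\ref{dec}). These functions are dense in $\Sw$, which proves part (ii). \hfill$\Box$

\section{The Test Functions}

{\it Proof of Proposition 1.} The functions with $\hat f\in C_c^\infty(\R)$ determine the measure $\sum a_s\delta_s$, so the right side of (\ref{p}) involves no choice. For $w\in\Cc$ and $t\in\R$ take $\varphi(z)=\sin\pi(z-w)$ and $\psi(z)=e^{-2\pi itz}\varphi'(z)$. Then (\ref{p}) is the shifted Poisson formula
$$
\sum_{k\in\Z}f(w+k)e^{-2\pi it(w+k)}=\sum_{k\in\Z}\hat f(t+k)e^{2\pi ikw}.
$$
Suppose that $f$ satisfies it for all $w$ and $t$. The right side is a Laurent series in $e^{2\pi iw}$ which converges for every $w$, hence uniformly on horizontal lines. Integrating over $w\in[iy,iy+1]$, we find that the Fourier transform of $f(\cdot+iy)$ is $e^{-2\pi yt}\hat f(t)$.

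In particular, $G(t):=\hat f(t)\cosh2\pi rt$ belongs to $\Sw$ for every $r>0$. For $|y|\leq r$ the transform of $f(\cdot+iy)$ is $u_yG$, where
$$
u_y(t):=\frac{e^{-2\pi yt}}{\cosh2\pi rt},\qquad 0<u_y\leq2,\qquad u_y'=-2\pi(y+r\tanh2\pi rt)\,u_y.
$$
By induction, each derivative of $u_y$ is bounded uniformly in $t\in\R$ and $|y|\leq r$. So the functions $u_yG$, and with them the functions $f(\cdot+iy)$, form a bounded subset of $\Sw$. \hfill$\Box$

\medskip\noindent
{\it Proof of Example 1.} The integral defining $g$ converges locally uniformly, so $g$ and $f$ are entire. For $w=u+iv$ and $t=\rho e^{i\omega}$, $0\leq\omega\leq\pi/2$, we have
$$
|e^{wt}t^{-t}|=\exp\big(-\rho\,[(\log\rho-u)\cos\omega+(v-\omega)\sin\omega]\big).
$$
Let $v\geq2$. This quantity is at most $e^{-(2-\pi/2)\rho}$ for all $\omega$ when $\rho$ is large, and for all $\rho$ when $\omega=\pi/2$. We may therefore turn the path of integration onto the imaginary axis, which gives $|g(w)|\leq1/(2-\pi/2)$. Since $g(\bar w)=\overline{g(w)}$, the same bound holds for $v\leq-2$. By Cauchy's estimates, each derivative of $g$ is bounded for $|v|\geq3$.

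On a fixed line $z=x+iy$ we have $|\im(z^2+3i)|=|2xy+3|\geq3$ for all large $|x|$. Hence $g(z^2+3i)$ and its derivatives grow at most polynomially there, and $f(\cdot+iy)\in\Sw$. On the other hand, as $u\to+\infty$ the points $z=\sqrt{u-3i}$ satisfy $\im z\to0$, while
$$
|f(z)|=e^{-u}g(u)\geq e^{-u}\int_2^3e^{ut}t^{-t}\,dt\geq\frac{e^u}{27}.
$$
So $f$ is unbounded in $|\im z|\leq1$, and the last assertion follows from Proposition~1. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{acv} L. Alon, A. Cohen, C. Vinzant, {\it Every real-rooted exponential polynomial is the restriction of a Lee--Yang polynomial}, J. Funct. Anal. 286 (2024), 110226.

\bibitem{f} S. Favorov, {\it Analogues of Fourier quasicrystals for a strip}, arXiv:2408.09563.

\bibitem{ks} P. Kurasov, P. Sarnak, {\it Stable polynomials and crystalline measures}, J. Math. Phys. 61 (2020), 083501.

\bibitem{l} R. E. Langer, {\it On the zeros of exponential sums and integrals}, Bull. Amer. Math. Soc. 37 (1931), 213--239.

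\bibitem{m16} Y. Meyer, {\it Measures with locally finite support and spectrum}, Proc. Natl. Acad. Sci. USA 113 (2016), 3152--3158.

\bibitem{m20} Y. Meyer, {\it Curved model sets and crystalline measures}, in: Theoretical Physics, Wavelets, Analysis, Genomics, Birkh\"auser, 2023.

\bibitem{n} D. J. Newman, {\it An entire function bounded in every direction}, Amer. Math. Monthly 83 (1976), 192--193.

\bibitem{ou} A. Olevskii, A. Ulanovskii, {\it A simple crystalline measure}, arXiv:2006.12037.

\bibitem{ou2} A. Olevskii, A. Ulanovskii, {\it Fourier quasicrystals with unit masses}, C. R. Math. 358 (2020), 1207--1211.

\bibitem{s} E. Soprunova, {\it Exponential Gelfond--Khovanskii formula in dimension one}, arXiv:math/0312433.

\bibitem{v} G. Vedana, {\it Classification of Fourier summation formulas on a horizontal strip}, arXiv:2608.10121.

\end{thebibliography}
\end{document}
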